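\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def \ep {\epsilon}
\def \N {\mathbb{N}}
\def \Z {\mathbb{Z}}
\def \R {\mathbb{R}}
\def \T {\mathbb{T}}
\def \M {\mathcal{M}}
\def \ov {\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}
\title[Veech's question and disjointness]{Relative proximal cells, a question of Veech and disjointness from PI systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to Y$ be an open Bronstein extension of minimal systems. Veech asked in 1977 whether the relative regional proximality of a pair $(x,x')$ can always be witnessed with $x$ kept fixed. We show that the answer is no, and that the sets of base points over which it can fail are exactly the invariant meagre $F_\sigma$ subsets of $Y$. In particular, every infinite minimal system has a weakly mixing RIC extension whose proximal pairs are nowhere dense in almost every fibre.

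We also determine the systems disjoint from all minimal PI systems. They are those in which every non-empty open set contains a minimal point and returns to itself along a thick set. The transitive ones are the weakly mixing $M$-systems. Finally, a transitive system can be disjoint from all minimal PI systems and all minimal weakly mixing systems without being disjoint from all minimal systems. These results also answer three questions of Dong, Shao and Ye.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dynamical preliminaries}

A \emph{system} is a compact metric space $X$ with a homeomorphism. Unless stated otherwise, every metric is called $d$ and every transformation $T$. Put
$$N(x,U)=\{n\in\Z:T^nx\in U\},\qquad N(U,V)=\{n\in\Z:T^nU\cap V\neq\emptyset\}.$$
A set of integers is \emph{syndetic} if its gaps are bounded, and \emph{thick} if it contains intervals of every length. A system $X$ is \emph{transitive} if $N(U,V)\ne\emptyset$ for all non-empty open $U,V$, and \emph{weakly mixing} if $X\times X$ is transitive. A point is \emph{minimal} if its orbit closure is minimal. An \emph{$M$-system} is a transitive system with dense minimal points. The maximal equicontinuous factor of $X$ is written $X_{eq}$. For $K\subset X\times X'$ let $K[x]=\{x':(x,x')\in K\}$.

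Let $\pi:X\to Y$ be an extension (a factor map) of minimal systems. Write $R^n_\pi$ for the set of $n$-tuples lying in a common fibre, and $R_\pi=R_\pi^2$. We call $\pi$
\begin{itemize}
\item \emph{proximal} if $\inf_n d(T^nx,T^nx')=0$ on $R_\pi$;
\item \emph{equicontinuous} if $\sup_n d(T^nx,T^nx')\to0$ as $d(x,x')\to 0$ in $R_\pi$;
\item \emph{weakly mixing} if $R_\pi$ is transitive;
\item \emph{Bronstein} if $R_\pi$ has dense minimal points;
\item \emph{RIC} if $\pi$ is open and every $R_\pi^n$ has dense minimal points.
\end{itemize}
A minimal system is \emph{strictly PI} if it is obtained from a point by a transfinite succession of proximal extensions, equicontinuous extensions and inverse limits. It is \emph{PI} if it has a strictly PI proximal extension. By the structure theorem \cite{EGS,V}, every minimal system has a proximal extension that is a weakly mixing RIC extension of a strictly PI system.

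\subsection{Relative proximal cells and Veech's question}

For $\ep>0$ let $P^\ep$ be the set of $(x,x')\in R_\pi$ with $\inf_nd(T^nx,T^nx')<\ep$, and define
$$P_\pi=\bigcap_{\ep>0}P^\ep,\qquad Q_\pi=\bigcap_{\ep>0}\ov{P^\ep},\qquad U_\pi[x]=\bigcap_{\ep>0}\ov{P^\ep[x]}.$$
Then $P_\pi[x]\subset U_\pi[x]\subset Q_\pi[x]$. The set $P_\pi[x]$ is the \emph{relative proximal cell} of $x$. The \emph{relative regionally proximal relation} $Q_\pi$ is the obstruction to equicontinuity of $\pi$. Both points may be perturbed in the definition of $Q_\pi$, but only the second in the definition of $U_\pi[x]$. Veech \cite{V} showed that this makes no difference when $Y$ is a point, and left the relative case open. We quote the problem in the form recorded by Dong, Shao and Ye \cite[Question 10.1]{DSY}.

\begin{ques}[Veech]\label{qV}
Let $\pi:X\to Y$ be an open Bronstein extension of minimal systems. Must $U_\pi[x]$ and $Q_\pi[x]$ coincide at every point $x$?
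\end{ques}

For weakly mixing $\pi$, equality means that $P_\pi[x]$ is residual in the fibre of $x$. Whether this holds for all open weakly mixing extensions is \cite[Question 10.4]{DSY}.

The partial results have been positive. In a weakly mixing system every proximal cell is residual. This is due to Furstenberg \cite{F81} in the minimal case and to Akin and Kolyada \cite{AK} in general. McMahon \cite{Mc} proved $U_\pi[x]=Q_\pi[x]$ on every fibre that is the support of a relatively invariant measure. For weakly mixing Bronstein extensions, \cite[Theorem 10.6]{DSY} gives equality over a residual subset of $Y$. Related results on generic fibres appear in the study of chaos \cite{AGHSY,Dai}. To measure a possible failure we introduce the \emph{exceptional set}
$$\Exc(\pi)=\{\pi(x):U_\pi[x]\neq Q_\pi[x]\}.$$

\subsection{Disjointness}

A \emph{joining} of $X$ and $Y$ is a closed invariant subset of $X\times Y$ that projects onto both factors. Following Furstenberg \cite{F67}, $X$ and $Y$ are \emph{disjoint}, written $X\perp Y$, if $X\times Y$ is their only joining. Let $\M$ be the class of minimal systems, and let $\M_{eq}$, $\M_{pi}$ and $\M_{wm}$ consist of its equicontinuous, PI and weakly mixing members. For a class $\mathcal T$, the systems disjoint from all members of $\mathcal T$ form the class $\mathcal T^\perp$.

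Furstenberg asked for a description of $\M^\perp$. Huang and Ye \cite{HY05} showed that its transitive members are weakly mixing $M$-systems, and characterizations were later given in \cite{HSY,HSXY}.

Dong, Shao and Ye approached the problem through the structure theorem, and this led them to relative proximal cells. They proved that weakly mixing $M$-systems belong to $\M_{pi}^\perp$ \cite[Theorem 7.10]{DSY}. They conjectured that a transitive member of $\M_{pi}^\perp$ is weakly mixing and has an invariant measure of full support \cite[Question 7.13]{DSY}. They also called a minimal point $x$ \emph{quasi-distal} if $(x,w)$ is minimal for every point $w$ of every system in $\M_{wm}$. They asked whether weak mixing and density of quasi-distal points characterize the transitive members of $\M^\perp$ \cite[Question 7.33]{DSY}.

\subsection{Main results of the paper}

Our first theorem answers Question \ref{qV} and \cite[Question 10.4]{DSY} in the negative, and finds all exceptional sets.

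\begin{thm}\label{thmA}
Let $Y$ be a minimal system. A set $B\subset Y$ equals $\Exc(\pi)$ for some open Bronstein extension $\pi:X\to Y$ of minimal systems if and only if $B$ is an invariant meagre $F_\sigma$ set.

For every such $B$ one can choose $\pi$ with the following further properties.
\begin{enumerate}
\item $\pi$ is RIC, it has a relatively invariant measure, and every $R^n_\pi$ is transitive. In particular $Q_\pi=R_\pi$.
\item For $y\in B$, the set $U_\pi[x]$ is nowhere dense in $\pi^{-1}(y)$ for all $x$ in a dense open subset of $\pi^{-1}(y)$. Moreover, the proximal pairs are nowhere dense in $\pi^{-1}(y)\times\pi^{-1}(y)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{corA}
Every infinite minimal system $Y$ has a minimal weakly mixing RIC extension whose proximal pairs are nowhere dense in the fibre over $\nu$-almost every point, for every invariant measure $\nu$ on $Y$.
\end{cor}

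For an irrational rotation $Y$, this extension is the weakly mixing step of the structure theorem, and no proximal modification makes all its proximal cells dense (Remark \ref{persist}). On the positive side, Veech's equality does hold on a non-empty closed part of \emph{every} fibre (Theorem \ref{core}).

The second theorem describes $\M_{pi}^\perp$, with no transitivity assumption. It confirms the conjecture in \cite[Question 7.13]{DSY} in a stronger form.

\begin{thm}\label{thmB}
For any system $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is disjoint from all minimal PI systems.
\item $X$ is disjoint from all minimal proximal extensions of minimal equicontinuous systems.
\item Every non-empty open $U\subset X$ contains a minimal point, and $N(U,U)$ is thick.
\end{enumerate}
The transitive members of $\M_{pi}^\perp$ are exactly the weakly mixing $M$-systems, and $\M_{pi}^\perp$ is closed under finite products.
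\end{thm}

It is accompanied by a dichotomy for individual minimal systems. When $X$ is itself minimal, part (1) is classical; see \cite[Chapter 11]{Au}.

\begin{thm}\label{thmC}
Let $X$ be a system.
\begin{enumerate}
\item If the minimal points are dense in $X$, then for every $Y\in\M_{pi}$ one has $X\perp Y$ if and only if $X\perp Y_{eq}$.
\item Otherwise, every infinite minimal system has a minimal proximal extension that is not disjoint from $X$.
\end{enumerate}
\end{thm}

The last theorem answers \cite[Question 7.33]{DSY} in the negative.

\begin{thm}\label{thmD}
There is a weakly mixing system with dense quasi-distal points that belongs to $\M_{pi}^\perp\cap\M_{wm}^\perp$ but not to $\M^\perp$.
\end{thm}

Several ideas are borrowed. The positive results develop McMahon's method \cite{Mc} of measuring the sections of a closed invariant set. Lemma \ref{shift} extends to non-transitive systems the link between weak mixing and generic equicontinuous factors found in \cite{HY12,Ke}. Blowing up an orbit goes back to Denjoy. For blow-ups inside fibres see Rees \cite{R}, and for closures of graphs of singular functions see \cite{DST}. Here the blow-up must keep the projection open while changing all fibres over a set that may have full measure. The insertion of words into long gaps in Proposition \ref{words} follows \cite{GW83,HY05,DSY}. The new point there is to synchronize the insertions, so that the result is a proximal extension of a prescribed system.

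\subsection{Organization of the paper}

Section 2 collects the tools. Section 3 proves the necessity of the conditions in Theorem \ref{thmA}, and Section 4 constructs the examples. Theorems \ref{thmB} and \ref{thmC} are proved in Section 5, together with an application to product recurrence. Section 6 proves Theorem \ref{thmD}. Section 7 lists what remains open.

\section{Extensions and relatively invariant measures}

This section states the known results that we use and proves one elementary lemma. Measures are Borel probability measures, with the weak$^*$ topology.

\subsection{Some known facts}

The first three groups of facts are standard \cite{Au,F67,Vr}.

\begin{enumerate}
\item[(F1)] A factor map of minimal systems is \emph{semi-open}: images of non-empty open sets have non-empty interior. Under any factor map a minimal point has a minimal preimage. Density of minimal points is preserved by finite products \cite[Theorem 6.4]{DSY}, and it implies the existence of an invariant measure of full support.

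\item[(F2)] A system is weakly mixing if and only if $N(U,V)$ is thick for all non-empty open $U,V$. Its finite Cartesian powers are then weakly mixing. In a minimal system these sets are syndetic, so the product of a weakly mixing system and a minimal system is transitive.

\item[(F3)] Proximal extensions of minimal systems are closed under composition and do not change the maximal equicontinuous factor. Every minimal system has a zero-dimensional minimal extension that is almost one-to-one, hence proximal.

\item[(F4)] (\cite{V}.) If $\pi:X\to Y$ is a Bronstein extension of minimal systems, then $Q_\pi$ is a closed invariant equivalence relation and $X/Q_\pi\to Y$ is equicontinuous.

\item[(F5)] (\cite{G75}.) Let $\pi:X\to Y$ be an extension of minimal systems. There are a minimal proximal extension $\tau:Y^\#\to Y$ and a continuous equivariant map $\eta\mapsto\lambda_\eta$ from $Y^\#$ to the measures on $X$ with the following property. The system
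$$X\times_YY^\#=\{(\xi,\eta):\pi(\xi)=\tau(\eta)\}$$
has a unique minimal subset $X^\#$, and $\supp\lambda_\eta$ is contained in $L_\eta=\{\xi:(\xi,\eta)\in X^\#\}$.
\end{enumerate}

If $\tau$ is the identity in (F5), then $\lambda$ is called a \emph{relatively invariant measure} for $\pi$.

\subsection{Measures of closed sections}

For closed sets $A_i$, let $\limsup A_i$ be the set of cluster points of sequences chosen from the $A_i$, along any subsequence of indices.

\begin{lem}\label{usc}
Let $\lambda_i\to\lambda$ be measures on a compact metric space. Let $A_i,A,A_i',A'$ be closed sets with $\limsup A_i\subset A$ and $\limsup A_i'\subset A'$.
\begin{enumerate}
\item $\limsup\lambda_i(A_i)\le\lambda(A)$.
\item If $\lambda_i(A_i)\to\lambda(A)$ and $\lambda_i(A'_i)\to\lambda(A')$, then $\lambda_i(A_i\triangle A_i')\to\lambda(A\triangle A')$.
\end{enumerate}
\end{lem}

\begin{proof}
Each closed neighborhood $F$ of $A$ contains $A_i$ for large $i$, and $\limsup\lambda_i(F)\le\lambda(F)$. Shrinking $F$ gives (1).

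For (2), apply (1) to the intersections and to the unions. The sum $\lambda_i(A_i\cap A_i')+\lambda_i(A_i\cup A_i')$ converges to $\lambda(A\cap A')+\lambda(A\cup A')$. Hence each summand converges to the corresponding term. Now subtract.
\end{proof}

In particular, fix a measure $\mu$ on $X'$ and a closed set $K\subset X\times X'$. Then $x\mapsto\mu(K[x])$ is upper semicontinuous, and at its continuity points the map $x\mapsto 1_{K[x]}\in L^1(\mu)$ is continuous. Note also that an invariant upper semicontinuous function on a minimal system is constant.

\section{The core of a fibre}

The goal of this section is to locate the part of each fibre on which Veech's equality holds. Throughout, $\pi:X\to Y$ is a Bronstein extension of minimal systems, and $(\tau,\lambda)$ is any pair as in (F5). Define the \emph{core} of the fibre over $y$ by
$$E_y=\ov{\bigcup\{\supp\lambda_\eta:\tau(\eta)=y\}}.$$
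This is a non-empty closed subset of $\pi^{-1}(y)$.

\subsection{Veech's equality on the core}

\begin{thm}\label{core}
Let $y\in Y$, $x\in\pi^{-1}(y)$ and $x'\in Q_\pi[x]\cap E_y$. Then $x'\in\ov{P^\ep[x]\cap E_y}$ for every $\ep>0$. In particular $U_\pi[x]\cap E_y=Q_\pi[x]\cap E_y$.
\end{thm}

\begin{proof}
Suppose that this fails for some $\ep$. Let $V_k$ be the open ball of radius $1/k$ about $x'$. Let $K_k\subset R_\pi$ be the smallest closed invariant set containing $\{x\}\times(V_k\cap E_y)$. For all large $k$,
\begin{equation}\label{far}
d(\xi,\zeta)\ge\ep\quad\text{for all }(\xi,\zeta)\in K_k.
\end{equation}
Let $q:X\to Z=X/Q_\pi$ be the quotient map given by (F4). Since $q(x)=q(x')$ and $Z\to Y$ is equicontinuous,
\begin{equation}\label{near}
\sup\{d(q\xi,q\zeta):(\xi,\zeta)\in K_k\}\longrightarrow0\qquad(k\to\infty).
\end{equation}

\noindent{\bf Step 1:} \emph{The function $m_k(\xi,\eta)=\lambda_\eta(K_k[\xi])$ is a positive constant on $X^\#$.}

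It is invariant and upper semicontinuous on $X\times_YY^\#$, so it is constant on $X^\#$. As $x'\in E_y$, there is $\eta_0$ over $y$ with $\lambda_{\eta_0}(V_k\cap E_y)>0$. Thus $c=m_k(x,\eta_0)>0$. The non-empty closed invariant set $\{m_k\ge c\}$ must contain the unique minimal set $X^\#$.

\medskip
\noindent{\bf Step 2:} \emph{If $\xi,\xi'\in L_\eta$ and $q\xi=q\xi'$, then $\lambda_\eta(K_k[\xi]\triangle K_k[\xi'])=0$.}

On the system $R^\#=\{(\xi,\xi',\eta):\xi,\xi'\in L_\eta\}$ consider the invariant function
$$D(\xi,\xi',\eta)=\lambda_\eta(K_k[\xi]\triangle K_k[\xi']).$$
It is continuous by Step 1 and Lemma \ref{usc}.

A minimal point $(\xi,\xi')$ of $R_\pi$ lifts to a minimal point $(\xi,\xi',\eta)$ of $R_\pi\times_YY^\#$. Both $(\xi,\eta)$ and $(\xi',\eta)$ are then minimal, so the lift lies in $R^\#$. By the Bronstein condition the projection $R^\#\to R_\pi$ is therefore onto.

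Two points with the same projection are proximal, because $\tau$ is proximal. So $D$ takes the same value at both. Hence $D$ descends to a continuous invariant function on $R_\pi$ that vanishes on the diagonal. Such a function vanishes on $Q_\pi$.

\medskip
\noindent{\bf Step 3:} \emph{The contradiction.}

Let $\sigma(\xi,\eta)=(q\xi,\eta)$, a factor map of $X^\#$ onto a minimal subset $Z^\#$ of $Z\times Y^\#$. Choose a non-empty open $O\subset X^\#$ whose projection to $X$ has diameter less than $\ep$. Since $\sigma$ is semi-open, there is a non-empty open $O'\subset O$ with $\sigma(\ov{O'})\subset\Int\sigma(O)$. Take $\delta>0$ such that the $\delta$-neighborhood of $\sigma(O')$ in $Z^\#$ lies in $\sigma(O)$. Fix $k$ for which \eqref{far} holds and the supremum in \eqref{near} is less than $\delta$.

Consider the triples $(\xi,\zeta,\eta)$ such that $\xi\in L_\eta$ and $\zeta$ is in the support of the restriction of $\lambda_\eta$ to $K_k[\xi]$. They form an invariant set, which is non-empty by Step 1. Each of them satisfies $(\zeta,\eta)\in X^\#$ and $(\xi,\zeta)\in K_k$. By minimality we can choose one with $(\zeta,\eta)\in O'$.

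By the choice of $k$ we have $\sigma(\xi,\eta)\in\sigma(O)$. So there is $(\xi',\eta)\in O$ with $q\xi'=q\xi$. By Step 2 the restrictions of $\lambda_\eta$ to $K_k[\xi]$ and $K_k[\xi']$ agree, and hence $\zeta\in K_k[\xi']$. But $d(\xi',\zeta)<\ep$, which contradicts \eqref{far}.
\end{proof}

The next corollary explains why Theorem \ref{thmA}(2) cannot hold for all $x$ in a fibre.

\begin{cor}
If $\pi$ is also weakly mixing, then every fibre contains a point whose proximal cell is residual in that fibre.
\end{cor}

\begin{proof}
Now $Q_\pi=R_\pi$. By Theorem \ref{core}, $P_\pi[x]\cap E_y$ is residual in $E_y$ for each $x\in\pi^{-1}(y)$. So some point of $E_y$ is proximal to every member of a countable dense subset of $\pi^{-1}(y)$. Proximal cells are $G_\delta$ sets.
\end{proof}

\subsection{The exceptional set}

\begin{prop}\label{nec}
The set $\Exc(\pi)$ is invariant and meagre. If $\pi$ is open, then it is an $F_\sigma$ set.
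\end{prop}

\begin{proof}
Invariance is clear. For a non-empty open $V\subset X$, the set $O_V=\{\eta:\lambda_\eta(V)>0\}$ is open. It is non-empty because the translates of $V$ cover $X$. By (F1), $G_V=\Int\tau(O_V)$ is a non-empty open subset of $\pi(V)$.

If an open set $G$ meets $\pi(V)$, then $\emptyset\ne G_{V\cap\pi^{-1}G}\subset G\cap G_V$. Hence $\pi(V)\subset\ov{G_V}$, and $\pi(V)\setminus G_V$ is nowhere dense. Let $V$ run over a countable base. If $y$ lies in none of the sets $\pi(V)\setminus G_V$, then every basic set meeting $\pi^{-1}(y)$ meets $E_y$. Thus $E_y=\pi^{-1}(y)$, and $y\notin\Exc(\pi)$ by Theorem \ref{core}.

Suppose that $\pi$ is open. Then the first projection $R_\pi\to X$ is open. Since $P^\ep$ is open in $R_\pi$, the set $\{x:P^\ep[x]\cap V=\emptyset\}$ is closed. The set $\{x:Q_\pi[x]\cap V\neq\emptyset\}$ is $\sigma$-compact. Intersect these two sets, and take the union over basic $V$ and rational $\ep>0$. The result is $\{x:U_\pi[x]\ne Q_\pi[x]\}$. So this set and its image are $\sigma$-compact.
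\end{proof}

\section{Extensions with a prescribed exceptional set}

This section completes the proof of Theorem \ref{thmA}. We start from a product $Y\times W$ and attach rectangles along a dense family of arcs in each fibre over $B$. The rectangles will be open in these fibres, and yet they will be limits of nearby fibres.

\subsection{The model fibre}

Let $\T=\R/\Z$.

\begin{lem}\label{model}
For every minimal system $Y$ there are an infinite minimal system $(W_0,S_0)$ and a continuous $\varphi:W_0\to\R$ such that the system
$$W=W_0\times\T,\qquad S(v,s)=(S_0v,s+\varphi(v))$$
is weakly mixing and $Y\times W$ is minimal.
\end{lem}

\begin{proof}
Fix an ergodic measure $\nu$ on $Y$. It has countably many eigenvalues. So some irrational rotation shares no non-trivial eigenvalue with $\nu$, and is therefore disjoint from it in the measure-theoretic sense. By Lehrer's theorem \cite{L}, this rotation has a minimal, uniquely ergodic, topologically mixing model $(W_0,S_0)$.

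A minimal subset of $Y\times W_0$ carries an invariant measure that projects to $\nu$. This must be the product measure, which has full support. Hence $Y\times W_0$ is minimal.

Choose $(v,v')$ with dense forward orbit in $W_0^2$. Then $v$ and $v'$ lie on distinct infinite orbits. Given a non-empty open box in $W^2$, consider the functions $\varphi$ for which the orbit of $((v,0),(v',0))$ meets it. They form an open set.

This set is also dense. Indeed, take a large $n$ for which $(S_0^nv,S_0^nv')$ lies in the projection of the box. The $2n$ points $S_0^iv,S_0^iv'$ with $0\le i<n$ are distinct. So a perturbation of $\varphi$ of norm at most $1/n$ gives the two circle coordinates any desired values at time $n$. By Baire's theorem, $W$ is weakly mixing for some $\varphi$.

Since $Y\times W_0$ is minimal, the images of a minimal subset of $Y\times W$ under the rotations of $\T$ cover $Y\times W$. Thus every point of $Y\times W$ is minimal. This system is also transitive by (F2), so it is minimal.
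\end{proof}

The abelian group $\Gamma=\Z\times\T$ acts freely on $W$, by powers of $S$ and rotations of the circle. Fix $w_0\in W$ and pairwise disjoint non-degenerate closed arcs $I_1,I_2,\ldots\subset\T$. Put
$$C_k=(\{n_k\}\times I_k)\,w_0.$$
By minimality we can choose the integers $n_k$ so that every non-empty open set meets infinitely many $C_k$. The arcs $S^nC_k$ with $n\in\Z$ and $k\in\N$ are pairwise disjoint.

\begin{lem}\label{rho}
There is a continuous $\rho_k:W\to[0,\infty)$ with zero set $C_k$ and the following property. If $w\in C_k$ and $s_j\to0$ in $[0,1]$, then there are $w_j\to w$ with $\rho_k(w_j)=s_j$.
\end{lem}

\begin{proof}
Write $C_k=\{v\}\times I$. As $W_0$ is perfect, it contains a copy of $\{0,1\}^\N$ in which $v$ is the zero sequence. Extend the function $u\mapsto\sum_i u_i2^{-i}$ from this copy to a non-negative continuous function on $W_0$, and add the distance to the copy. The resulting function $r$ vanishes only at $v$, and its range contains $[0,1]$. By compactness, $r(u_j)\to0$ forces $u_j\to v$. Put $\rho_k(u,s)=r(u)+d(s,I)$.
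\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Necessity is Proposition \ref{nec}. Conversely, let $B$ be an invariant meagre $F_\sigma$ set. If $B=\emptyset$, take $X=Y\times W$; only Steps 3 and 4 below are then needed. Otherwise write $B$ as an increasing union of non-empty closed nowhere dense sets $B_k$.

\medskip
\noindent{\bf Step 1:} \emph{Construction of $X$.}

On the complement of $B_k\times C_k$ in $Y\times W$ define the continuous function
$$f_k(y,w)=\frac{\rho_k(w)}{\rho_k(w)+d(y,B_k)}\in[0,1].$$
Write $T$ also for the product transformation of $Y\times W$. For $i=(k,n)\in\N\times\Z$ put $f_i=f_k\circ T^n$. This function is defined outside the closed set $D_i=T^{-n}(B_k\times C_k)$. The sets $D_i$ are pairwise disjoint. The complement $\Omega$ of their union is invariant and contains the dense set $(Y\setminus B)\times W$. Let
$$X=\ov{\{(p,(f_i(p))_i):p\in\Omega\}}\subset(Y\times W)\times[0,1]^{\N\times\Z},$$
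with the homeomorphism $T(p,(r_{k,n}))=(Tp,(r_{k,n+1}))$. Let $\theta:X\to Y\times W$ and $\pi:X\to Y$ be the projections.

If $(p,r)\in X$ and $p\notin D_i$, then $r_i=f_i(p)$ by continuity. So $\theta$ is one-to-one over $\Omega$, and a point over $p\in D_i$ is determined by its coordinate $r_i$. A non-empty closed invariant subset of $X$ maps onto the minimal system $Y\times W$, so it contains the dense set $\theta^{-1}\Omega$. Thus $X$ is minimal.

\medskip
\noindent{\bf Step 2:} \emph{Approximation from outside $B$.} We claim that over $p\in D_i$ the coordinate $r_i$ takes every value in $[0,1]$, and that
\begin{equation}\label{lift}
\begin{gathered}
\text{if $x\in X$ and $y_j\to\pi(x)$ with $y_j\notin B$,}\\
\text{then there are $x_j\to x$ with $\pi(x_j)=y_j$.}
\end{gathered}
\end{equation}

Let $p=(y,w)$ and let $y_j\to y$ with $y_j\notin B$. If $p\in\Omega$, the points over $(y_j,w)$ converge to the unique point over $p$.

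Let $p\in D_i$ and $t\in[0,1]$. Applying a power of $T$, we may assume $i=(k,0)$. The numbers $d_j=d(y_j,B_k)$ are positive and tend to $0$. Put $s_j=td_j/(1-t)$ if $t<1$, and $s_j=\sqrt{d_j}$ if $t=1$. Lemma \ref{rho} gives $w_j\to w$ with $\rho_k(w_j)=s_j$ for large $j$. Then $(y_j,w_j)\in\Omega$ and $f_i(y_j,w_j)\to t$. All the other coordinate functions are continuous at $p$. So the points over $(y_j,w_j)$ converge to a point over $p$ with $r_i=t$. This proves both claims.

\medskip
\noindent{\bf Step 3:} \emph{$\pi$ is RIC and every $R^n_\pi$ is transitive.}

Let $F$ be a closed neighborhood of $x\in X$. By \eqref{lift} there is an open $G\ni\pi(x)$ with $G\setminus B\subset\pi(F)$. Since $Y\setminus B$ is dense and $\pi(F)$ is closed, $G\subset\pi(F)$. Thus $\pi$ is open.

By \eqref{lift} again, the points of $R_\pi^n$ over $Y\setminus B$ are dense. Each of them is the only preimage of its image under the factor map $R^n_\pi\to Y\times W^n$ induced by $\theta$. Hence every non-empty open subset of $R_\pi^n$ contains the full preimage of a non-empty open subset of $Y\times W^n$. By (F1) and (F2), the system $Y\times W^n$ is transitive and has dense minimal points. Both properties therefore lift to $R^n_\pi$. Transitivity of $R_\pi$ makes each invariant open set $P^\ep$ dense, so $Q_\pi=R_\pi$.

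\medskip
\noindent{\bf Step 4:} \emph{$\pi$ has a relatively invariant measure, and $\Exc(\pi)\subset B$.}

Let $\mu$ be an invariant measure on $W$. Each $C_k$ is null, since its translates are disjoint. Thus $\delta_y\times\mu$ is carried by $\Omega$ and has a unique lift $\lambda_y$ to $X$. Uniqueness and compactness show that $y\mapsto\lambda_y$ is equivariant and continuous.

For $y\notin B$, the map $\theta$ identifies $\pi^{-1}(y)$ with $W$, so $\supp\lambda_y=\pi^{-1}(y)$. Theorem \ref{core}, with $\tau$ the identity, gives $y\notin\Exc(\pi)$.

\medskip
\noindent{\bf Step 5:} \emph{The fibres over $B$.}

Fix $y\in B$, and write $w(x)$ for the $W$-coordinate of $x\in X$. For each $i=(k,n)$ with $T^ny\in B_k$, let
$$H_i=\{x\in\pi^{-1}(y):r_i(x)<1\}.$$
This set is open in the fibre. Since $f_i(y,w)=1$ for $w\notin S^{-n}C_k$, Steps 1 and 2 show that $x\mapsto(w(x),r_i(x))$ is a homeomorphism from $H_i$ onto $S^{-n}C_k\times[0,1)$. In particular the $H_i$ are disjoint. Let $H$ be their union.

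The set $H$ is dense in $\pi^{-1}(y)$. Indeed, let $\pi(x)=y$. If $\theta(x)\in D_i$, then $x\in\ov{H_i}$. If $\theta(x)\in\Omega$, then every neighborhood of $x$ contains the full preimage of a neighborhood of $\theta(x)$. The latter meets $\{y\}\times C_k$ for some $k$ so large that $y\in B_k$. So the former meets $H_{(k,0)}$.

Define $g:H\to\Gamma$ by $w(x)=g(x)w_0$. By the description of the sets $H_i$, the map $g$ is continuous and its level sets are nowhere dense. Hence
$$\mathcal O=\{(x,x')\in H\times H:g(x)\ne g(x')\}$$
is open and dense in $\pi^{-1}(y)^2$, and $\mathcal O[x]$ is open and dense in $\pi^{-1}(y)$ for each $x\in H$.

Each point of $\mathcal O$ has a neighborhood in $\mathcal O$ on which $g(x')-g(x)$ stays in a compact set $A\subset\Gamma\setminus\{0\}$. On this neighborhood we have, for every $j\in\Z$,
$$d\big(w(T^jx),w(T^jx')\big)\ge\min\{d(w,\gamma w):w\in W,\ \gamma\in A\}>0,$$
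because $\Gamma$ is abelian and acts freely. As $x\mapsto w(x)$ is uniformly continuous, the neighborhood misses $P^\ep$ for some $\ep>0$.

Therefore $\mathcal O\cap P_\pi=\emptyset$, and $\mathcal O[x]\cap U_\pi[x]=\emptyset$ for all $x\in H$. This proves (2). Since $Q_\pi[x]=\pi^{-1}(y)$, it also gives $B\subset\Exc(\pi)$. \hfill$\square$

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{corA}]
Let $\{y_j:j\in\N\}$ be dense in $Y$. Since $Y$ has no periodic points, $y_j$ has an open neighborhood $G_{j,k}$ with $2^{j+k}$ pairwise disjoint translates. The closed nowhere dense set $Y\setminus\bigcup_jG_{j,k}$ has measure at least $1-2^{-k}$ for every invariant measure. Let $B$ be the union of all translates of these sets, and apply Theorem \ref{thmA}.
\end{proof}

\begin{rem}\label{persist}
Let $\pi$ be as constructed, with $B\ne\emptyset$. Let $\pi^*:X^*\to Y^*$ be an extension of minimal systems that lies over $\pi$ through factor maps $X^*\to X$ and $Y^*\to Y$, the second of which is proximal. Since $\pi$ is RIC, $X\times_YY^*$ is minimal \cite{EGS}. So every fibre of $\pi^*$ maps onto a fibre of $\pi$. Factor maps preserve proximality, and hence $\pi^*$ again has proximal cells that are not dense in their fibres.
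\end{rem}

\section{Disjointness for $\M_{pi}$}

This section proves Theorems \ref{thmB} and \ref{thmC}. We first carry disjointness up a PI tower. We then show that the proximal steps cannot be passed without dense minimal points.

\subsection{Lifting disjointness}

Let $Y$ be minimal. Say that $(X,Y)$ has property (S) if every closed invariant $K\subset X\times Y$ that contains a non-empty open box $U\times V$ contains $U\times Y$. This property passes from $Y$ to its factors.

\begin{lem}\label{S}
Each of the following conditions implies {\rm(S)}.
\begin{enumerate}
\item $N(U,U)$ is thick for every non-empty open $U\subset X$.
\item $X$ has an invariant measure $\mu$ of full support, and $X\perp Y_{eq}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\supset U\times V$ be as in the definition.

(1) Let $U'\subset U$ and $V'\subset Y$ be non-empty and open. The thick set $N(U',U')$ meets the syndetic set $N(V,V')$, so $K$ meets $U'\times V'$. Since $K$ is closed, it contains $U\times Y$.

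(2) Put $K^y=\{x:(x,y)\in K\}$. The function $\mu(K^y)$ is constant, so $y\mapsto1_{K^y}\in L^1(\mu)$ is continuous by Lemma \ref{usc}. This map is equivariant and $T$ acts isometrically on $L^1(\mu)$. Hence it factors through the map $\kappa:Y\to Y_{eq}$.

If $\kappa(y)\in\kappa(V)$, it follows that the open set $U\setminus K^y$ is null, hence empty. Let $O\subset X\times Y_{eq}$ be the union of the translates of the non-empty open set $U\times\Int\kappa(V)$. We have shown that $K$ contains the preimage of $O$.

Let $G=\{x:\{x\}\times Y_{eq}\subset O\}$. The union of $\ov G\times Y_{eq}$ with the complement of $O$ is a joining, so it equals $X\times Y_{eq}$. This forces $U\subset\ov G$. As $G\times Y\subset K$, we get $U\times Y\subset K$.
\end{proof}

The next proposition adapts the induction of \cite[Section 7]{DSY} to systems that need not be transitive.

\begin{prop}\label{tower}
Suppose that $X$ has dense minimal points, $Y$ is strictly PI, and $(X,Y)$ has property {\rm(S)}. Then $X\perp Y$.
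\end{prop}

\begin{proof}
We argue by induction along the tower. Disjointness from $X$ passes to inverse limits by compactness. Let $\psi:Y'\to Y''$ be a successor step with $X\perp Y''$, and let $J$ be a joining of $X$ and $Y'$. Then $J$ maps onto $X\times Y''$.

Suppose that $\psi$ is proximal. Every minimal point of $X\times Y'$ is proximal to a point of $J$, and so belongs to $J$. Such points are dense by (F1), so $J=X\times Y'$.

Suppose that $\psi$ is equicontinuous. Given $\ep>0$, let $K$ be the set of $(x,y)$ for which there is $(x,y')\in J$ with $\psi y'=\psi y$ and $\sup_nd(T^ny,T^ny')\le\ep$. This set is closed and invariant. Choose $\delta>0$ such that the last inequality holds whenever $\psi y=\psi y'$ and $d(y,y')<2\delta$. Cover $Y'$ by finitely many closed sets $F_l$ of diameter less than $\delta$.

Let $U\subset X$ be non-empty and open. The images of the sets $J\cap(X\times F_l)$ form a finite closed cover of $X\times Y''$. So for some $l$ the image contains a non-empty open box $U'\times G$ with $U'\subset U$. The open set
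$$V=\{y\in\psi^{-1}G:d(y,F_l)<\delta\}$$
is non-empty, and $U'\times V\subset K$. By (S), $U'\times Y'\subset K$. Since $U$ was arbitrary, $K=X\times Y'$. Since $\ep$ was arbitrary, $J=X\times Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
Disjointness passes to factors, which gives one implication. For the other, replace $Y$ by a strictly PI proximal extension. This does not change $Y_{eq}$. Now apply (F1), Lemma \ref{S}(2) and Proposition \ref{tower}.
\end{proof}

\subsection{A construction of proximal extensions}

\begin{prop}\label{words}
Let $Y$ be an infinite minimal system. Let $\Sigma\subset\{0,1\}^\Z$ be a non-empty subshift whose only minimal point is the zero sequence. There are a minimal proximal extension $Y'$ of $Y$ and a non-empty clopen $V\subset Y'$ with the following property. For each $a\in\Sigma$ there is $y'\in Y'$ such that
\begin{enumerate}
\item $a_n=0$ whenever $n\ge0$ and $T^ny'\in V$;
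\item $y'\in V$ if $a_0=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By (F3) we may assume that $Y$ is zero-dimensional. The only minimal point of $\Sigma\times\Sigma$ is the pair of zero sequences. So, by compactness, for every $\ell$ there is $H(\ell)\ge\ell$ such that any two words of $\Sigma$ of the same length, at least $H(\ell)$, vanish on a common interval of length $\ell$.

We shall choose non-empty clopen sets $Y=A_0\supset A_1\supset\cdots$. For $y\in Y$, the times of visits to $A_n$ cut $\Z$ into intervals, each beginning at a visit. Call them the \emph{$n$-blocks} of $y$. All $0$-blocks have length one and the same \emph{type}. The type of an $(n+1)$-block is the list of the types of the $n$-blocks inside it. Only finitely many types occur at each level. The condition that an $n$-block of a given type begins at time $0$ is clopen in $y$.

For each type $c$ that occurs, of length $|c|$, we define a map $\Phi_c$ from the words of $\Sigma$ of length $|c|$ to $\{0,1\}^{|c|}$. Its image is denoted by $\mathcal W_c$. At level $0$ put $\Phi_c(a)=1-a$.

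Suppose that level $n$ has been defined, and let $h$ be the largest length of an $n$-block. By minimality there is $m$ such that any $m$ consecutive $n$-blocks include at least $|\mathcal W_c|$ blocks of each type $c$ of level $n$. As $Y$ has no periodic points, we can choose $A_{n+1}\subset A_n$ so that all $(n+1)$-blocks have length at least $H(2mh+1)$.

Let $c'$ be a type of level $n+1$. Divide it into its first $n$-block, then consecutive \emph{groups} of $m$ blocks of level $n$, and then a remainder of fewer than $m$ such blocks. For each group fix a \emph{standard filling}: assign to each of its blocks, of type $c$ say, a word of $\mathcal W_c$, in such a way that all words of level $n$ are used.

Now let $a$ be a word of $\Sigma$ of length $|c'|$. On every group where $a$ vanishes, let $\Phi_{c'}(a)$ be the standard filling. On every other $n$-block, of type $c$ say, apply $\Phi_c$ to the restriction of $a$. We have:
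\begin{enumerate}
\item[(a)] $\Phi_{c'}(a)_i=1$ implies $a_i=0$, and $\Phi_{c'}(a)_0=1-a_0$.
\item[(b)] The restriction of a word of $\mathcal W_{c'}$ to an $n$-block of type $c$ lies in $\mathcal W_c$.
\item[(c)] Any two words of $\mathcal W_{c'}$ carry the standard filling on a common group.
\end{enumerate}
Property (a) follows by induction, and (b) is clear. For (c), the first block, the groups and the remainder all have length at most $mh$. So every interval of length $2mh+1$ in $c'$ contains a whole group, and the choice of $A_{n+1}$ applies.

Consider the pairs $(y,\omega)\in Y\times\{0,1\}^\Z$ such that, for every $n$, the restriction of $\omega$ to each $n$-block of $y$ of type $c$ lies in $\mathcal W_c$. They form a closed invariant set, which is non-empty by (b) and compactness. Let $Y'$ be a minimal subset of it, and let $V=\{(y,\omega)\in Y':\omega_0=1\}$.

The least length of an $n$-block tends to infinity. By (c), two points of $Y'$ over the same $y$ agree on arbitrarily long intervals. Hence $Y'\to Y$ is proximal.

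Also by (c), every word of every $\mathcal W_c$ occurs in every point of $Y'$. Given $a\in\Sigma$, choose a type $c_n$ of each level $n$, and a point of $Y'$ whose second coordinate equals $\Phi_{c_n}(a_0\cdots a_{|c_n|-1})$ on $[0,|c_n|)$. By (a), any cluster point $y'$ of these points satisfies (1) and (2). Taking $a=0$ shows that $V\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Choose a non-empty open $U\subset X$ whose closure contains no minimal point. Let $\Sigma$ be the projection to $\{0,1\}^\Z$ of the system
$$\{(x,a)\in X\times\{0,1\}^\Z:T^nx\in\ov U\text{ whenever }a_n=1\}.$$
A minimal point $a\in\Sigma$ lifts to a minimal point $(x,a)$. The orbit of $x$ misses $\ov U$, so $a=0$. Given an infinite minimal $Y$, take $Y'$ and $V$ from Proposition \ref{words}. Let $J$ be the closed invariant set of points of $X\times Y'$ whose orbits miss $U\times V$.

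Let $x\in X$ and $k\in\N$. Apply the proposition to the sequence $a_n=1_U(T^{n-k}x)$, and let $y'$ be the resulting point. The orbit of $(x,T^ky')$ misses $U\times V$ at all times $n\ge-k$. Letting $k\to\infty$ and using compactness, we get $J[x]\ne\emptyset$. Since $Y'$ is minimal, $J$ is a joining, and it is not the whole product.
\end{proof}

The same construction sharpens \cite[Theorem 4.5]{DSY}, where the test points range over all minimal systems. Recurrence here refers to positive times.

\begin{cor}
Fix an infinite minimal system $Y$. Suppose that $(x,y')$ is recurrent for every point $y'$ of every minimal proximal extension of $Y$. Then the orbit closure of $x$ is an $M$-system.
\end{cor}

\begin{proof}
Let $X$ be the orbit closure. If its minimal points are not dense, then $x$ lies outside their closure. So in the preceding proof we may take $U\ni x$. The indicator function of $N(x,U)\setminus\{0\}$ belongs to $\Sigma$. Proposition \ref{words} gives $y'\in V$ such that $(x,y')$ does not return to $U\times V$ at any positive time.
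\end{proof}

\subsection{Thick return times}

\begin{lem}\label{shift}
Let $X\in\M_{eq}^\perp$ have dense minimal points, and let $X'$ have an invariant measure $\mu$ of full support. If a closed invariant set $K\subset X\times X'$ contains an open box $U\times V$, then it contains $T^jU\times V$ for every $j\in\Z$.
\end{lem}

\begin{proof}
Put $f(x)=1_{K[x]}\in L^1(\mu)$. Then $f(Tx)=\widehat Tf(x)$, where $\widehat T$ is the isometry $g\mapsto g\circ T^{-1}$. An upper semicontinuous function has a dense set of continuity points, so by Lemma \ref{usc} the same is true of $f$. Let $x_0\in U$ be a continuity point of $f$.

Given $\ep>0$, take an open $O\ni x_0$ on which $\|f-f(x_0)\|<\ep$, and a minimal point $x\in O$. For $n$ in the syndetic set $N(x,O)$ we have $\|\widehat T^nf(x_0)-f(x_0)\|<2\ep$. Hence the orbit closure $Z$ of $f(x_0)$ is compact, and $Z\in\M_{eq}$.

Let $J$ be the closure of the set of $(x,z)\in X\times Z$ such that $z$ is a nearest point of $Z$ to $f(x)$. This is a joining. Continuity of $f$ at $x_0$ gives $J[x_0]=\{f(x_0)\}$. Since $X\perp Z$, the system $Z$ is a point.

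Thus $K[x_0]$ is invariant up to a null set. The open set $T^{-j}V\setminus K[x_0]$ is then null, hence empty. As the points $x_0$ are dense in $U$, we get $U\times T^{-j}V\subset K$. Now apply $T^j$.
\end{proof}

\begin{cor}\label{thick}
Let $X_1,\dots,X_r\in\M_{eq}^\perp$ have dense minimal points, and let $U_i\subset X_i$ be non-empty and open. Then $\bigcap_iN(U_i,U_i)$ is thick.
\end{cor}

\begin{proof}
Fix $\ell\in\N$. Let $K$ be the closure of the union of the translates of $\prod_iU_i^{\ell}$ in $\prod_iX_i^{\ell}$. Apply Lemma \ref{shift} to one coordinate at a time, with $X'$ the product of the others. This shows that $K$ contains the open set $\prod_i\prod_{j=1}^{\ell}T^jU_i$. So there is $n$ with $T^nU_i\cap T^jU_i\ne\emptyset$ for all $i$ and all $1\le j\le\ell$. Then $n-\ell,\dots,n-1$ belong to every $N(U_i,U_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Clearly (1) implies (2). Assume (2). Theorem \ref{thmC}(2), applied to an irrational rotation, shows that $X$ has dense minimal points. Also $X\in\M_{eq}^\perp$, so Corollary \ref{thick} gives (3). If (3) holds, then $X$ is disjoint from every strictly PI system by Lemma \ref{S}(1) and Proposition \ref{tower}. Passing to factors gives (1).

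If $U'=U\cap T^{-k}V$, then $N(U,V)\supset k+N(U',U')$. By (F2), a transitive system therefore satisfies (3) exactly when it is a weakly mixing $M$-system. Finally, a finite product of members of $\M_{pi}^\perp$ satisfies (3), by (F1) and Corollary \ref{thick}.
\end{proof}

\section{Disjointness for $\M_{wm}$}

Here we show that PI systems and weakly mixing minimal systems together do not suffice to test membership in $\M^\perp$.

An infinite minimal system $(Y,S)$ is \emph{doubly minimal} if every orbit closure in $Y\times Y$ is either $Y\times Y$ or the graph of a power of $S$. Such systems are weakly mixing, and King \cite{K} constructed one. By a theorem of Furstenberg, Keynes and Shapiro \cite{FKS}, a minimal system that is not an extension of a doubly minimal system is disjoint from it. Glasner and Weiss \cite{GW15} reproduce the proof and apply it to product recurrence. Fix a doubly minimal $(Y,S)$.

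\begin{lem}\label{square}
If $(W,R)\in\M_{wm}$, then $(Y\times W,S\times R^2)$ is minimal.
\end{lem}

\begin{proof}
By weak mixing, $(W,R^2)$ is minimal. If the lemma fails, there is a factor map $\psi:(W,R^2)\to(Y,S)$. Then $\psi R$ is another one, and $\{(\psi w,\psi Rw):w\in W\}$ is a minimal subset of $Y\times Y$. So $\psi R=S^k\psi$ for some $k\in\Z$. Hence $S\psi=\psi R^2=S^{2k}\psi$. Thus $S^{2k-1}$ is the identity, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $X=Y\times Y$ and $T(y,y')=(y',Sy)$. Since $T^2=S\times S$ is weakly mixing, so is $T$. The graphs $\Gamma_k=\{(y,S^ky):y\in Y\}$ are $T^2$-invariant, and their union is dense in $X$.

Let $(W,R)\in\M_{wm}$. By Lemma \ref{square}, each $\Gamma_k\times W$ is minimal for $(T\times R)^2$. Its points are therefore minimal for $T\times R$. So all points of the graphs are quasi-distal. In particular $X$ is a weakly mixing $M$-system, and $X\in\M_{pi}^\perp$. A joining of $X$ and $W$ meets each $\Gamma_k\times W$, hence contains it, and so equals $X\times W$. Thus $X\in\M_{wm}^\perp$.

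Let $\widehat Y=Y\times\{0,1\}$ be the minimal system given by $(y,0)\mapsto(y,1)\mapsto(Sy,0)$. The set
$$\{((y',y),(y,0)):y,y'\in Y\}\cup\{((y,y'),(y,1)):y,y'\in Y\}$$
is closed and invariant, and it projects onto $X$ and onto $\widehat Y$. It is a proper subset of $X\times\widehat Y$, so $X\notin\M^\perp$.
\end{proof}

\begin{rem}
Lemma \ref{square} also gives $\widehat Y\in\M_{wm}^\perp$, although $\widehat Y$ is not disjoint from the weakly mixing $M$-system $X$. In particular $\widehat Y$ is not PI. The first non-PI minimal members of $\M_{wm}^\perp$ are due to Glasner \cite{G80}.
\end{rem}

\section{More discussions}

We have not determined $\M_{wm}^\perp$. Auslander and Glasner \cite{AuG} described its minimal members in terms of quasi-factors. A description of the whole class is asked for in \cite[Question 7.1]{DSY}, and Li and Yang \cite{LY} raise the corresponding problem for countable groups.

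\begin{ques}
Can $\M_{wm}^\perp$ be characterized by a condition on the system alone, as $\M_{pi}^\perp$ is in Theorem \ref{thmB}(3)?
\end{ques}

In the examples of Section 4 the fibres over $B$ have rectangles attached and the other fibres do not. It would be interesting to know whether smoothness restores Veech's equality.

\begin{ques}
Let $\pi:X\to Y$ be a smooth bundle of closed manifolds and a Bronstein extension between minimal $C^\infty$ diffeomorphisms. Must $\Exc(\pi)$ be empty?
\end{ques}

\end{document}
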